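# Analytic perturbation theory for non-relativistic QED at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider atoms and molecules minimally coupled to the quantized radiation field, with spin, Fermi statistics and no infrared cutoff. For every value of the charge, the ground state energy is real analytic in the coupling constants and the nuclear positions wherever the system is bound and the multiplicity of the ground state is locally constant. This holds outside a closed null set of parameters. We also prove that the mass shell of the free electron is real analytic, despite the infrared catastrophe. This is shown for small charge at every subluminal momentum and, without spin, for every charge near momentum zero.

## 1. Introduction

### 1.1 The models

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3\times\{1,2\})$. The polarization index is included in $k$. Put $\omega=|k|$, $H_f=d\Gamma(\omega)$, $P_f=d\Gamma(k)$, $\Phi(g)=a^*(g)+a(g)$, and
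$$G(k)=\kappa(|k|)\,\omega^{-1/2}\varepsilon(k),\qquad A(x)=\Phi(Ge^{-ik\cdot x}),\qquad B=\operatorname{curl}A .$$
The $\varepsilon(k)\perp k$ are real polarization vectors. The ultraviolet cutoff $\kappa$ is real, bounded and supported in $[0,\Lambda]$, with $\Lambda<\infty$ arbitrary. We write $S$ for the vector of Pauli matrices and fix $\nu\in\mathbb R$. In spinless models the terms containing $S$ are omitted. All Hamiltonians are defined by quadratic forms.

**Molecules.** On $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$, or its spinless analogue, let
$$H(s)=\sum_{j=1}^N\Big[(-i\nabla_j+eA(x_j))^2+\nu e\,S_j\cdot B(x_j)-\sum_l\frac{Z_l}{|x_j-Y_l|}\Big]+\sum_{i<j}\frac{\beta}{|x_i-x_j|}+H_f .$$
The parameter is $s=(e,\beta,Z,Y)$, with distinct nuclear positions $Y_l$. Let $E(s)=\inf\operatorname{spec}H(s)$ and $d(s)=\dim\ker(H(s)-E(s))$. The ionization threshold and the binding region are
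$$\Sigma(s)=\lim_{R\to\infty}\inf\{\langle\psi,H(s)\psi\rangle:\|\psi\|=1,\ \psi=0\text{ for }|x|<R\},\qquad \mathcal O=\{s:E(s)<\Sigma(s)\}.$$
For smooth $\kappa$, the physical parameters $e^2=\beta=\alpha$, $Z_l=\alpha z_l$, with $z_l>0$ and $N<1+\sum z_l$, lie in $\mathcal O$ for all $\alpha>0$ and all $Y$. This is [LL, Theorem 3.1], combined with the identification of $\Sigma$ in [Gr].

**The free electron.** On $\mathbb C^d\otimes\mathcal F$, with $d=1$ (no spin) or $d=2$, let
$$H(e,m,P)=\frac1{2m}\big[(P-P_f+eA(0))^2+\nu e\,S\cdot B(0)\big]+H_f,\qquad m>0 .$$
The mass shell is $E(e,m,P)=\inf\operatorname{spec}H(e,m,P)$.

### 1.2 Previous results

In both models $E$ lies at the bottom of the continuous spectrum, so Kato–Rellich theory does not apply. Molecular ground states exist at all couplings [GLL, LL], but the analyticity results require small coupling.

- Griesemer and Hasler [GH] proved analyticity in the coupling and the nuclear positions in the dipole approximation, for a simple unperturbed ground state.
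- Hasler and Herbst [HH] proved analyticity in $e$ near $0$ for minimal coupling.
- Hasler and Lange [HL1, HL2] treated degeneracies that are lifted at second order or protected by a symmetry.

Imura, Izumi, Matsuzawa and Sasaki [IIMS] recently listed analyticity at larger coupling as an open problem. They settled it for exactly diagonalizable quadratic Hamiltonians.

For the electron, Chen [Ch] and Fröhlich and Pizzo [FP] proved that $E$ is $C^2$ in $P$ for small $e$ and $P$ in a ball; see also [BCFS]. Analytic mass shells are known at small coupling for Nelson's scalar model [AH] and for a neutral atom [FFS]. At arbitrary coupling there are existence results for ground states [HS1, HS2]. The recent work [Fu] on the effective mass at arbitrary coupling defines it through a limit superior, without establishing differentiability of $E$.

### 1.3 Results

In the following theorem $U(s)$ is an explicit unitary, defined in Section 3.1: a gauge transformation followed by a change of electron coordinates that moves with the nuclei.

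**Theorem A.** *The set $\mathcal O$ is open, and $1\le d(s)<\infty$ on $\mathcal O$. Let $s_0\in\mathcal O$ and $d=d(s_0)$. On a complex ball $D$ around $s_0$ there are a holomorphic $d\times d$ matrix $\mathsf E(s)$, Hermitian for real $s$, and a holomorphic projection $\Pi(s)$ of rank $d$, such that for real $s\in D$:*

1. *$d(s)\le d$, with equality if and only if $\mathsf E(s)$ is a multiple of the identity.*
2. *In that case $\mathsf E(s)=E(s)\mathbf 1$, and $\Pi(s)$ is the ground state projection of $U(s)H(s)U(s)^*$.*

**Corollary B.** *Without any restriction on the coupling:*

1. *$E$ and the transformed ground state projection are real analytic near every $s_0\in\mathcal O$ with $d(s_0)=1$. For an odd number of electrons with spin, the same holds if $d(s_0)=2$.*
2. *$E$ is real analytic on an open subset of $\mathcal O$ of full measure.*
3. *Along any real analytic curve in $\mathcal O$, $E$ is analytic outside a closed countable set. In particular, for smooth $\kappa$, this applies to the energy of every neutral molecule as a function of $\alpha\in(0,\infty)$.*

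*Proof.* By Theorem A, $E$ is analytic wherever $d(\cdot)$ is locally constant. This gives (1), since $d(s)$ is even for odd $N$ by Kramers' theorem [LMS]. If $d(\cdot)$ is not locally constant at $s_0$, then near $s_0$ the set $\{d(s)=d(s_0)\}$ is the zero set of a nonzero analytic function, the traceless part of $\mathsf E$. Countably many such null sets cover the exceptional set, which proves (2). On a curve the corresponding zeros are isolated, which proves (3). ∎

**Theorem C.** *The mass shell $E(e,m,P)$ is real analytic in a neighborhood of each of the following points:*

1. *$(0,m,P)$ with $|P|<m$, with or without spin;*
2. *$(e,m,0)$ with arbitrary $e\in\mathbb R$ and $m>0$, without spin.*

Since $E$ is even in $e$, the inverse effective mass $\partial_{P_1}^2E(e,m,0)$ of the spinless electron exists and is real analytic in $(e^2,m)\in[0,\infty)\times(0,\infty)$. With or without spin, its power series in $e^2$ has a positive radius of convergence. The range $|P|<m$ in (1) cannot be enlarged to a bigger ball, since $E(0,m,P)$ is not analytic at $|P|=m$.

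We do not estimate radii of convergence. For large $e$ with spin, or with $P$ far from zero, we obtain only the sufficient condition in Proposition 6.

### 1.4 Method

A compactness argument shows that, at any coupling, the Hamiltonian with a sufficiently small infrared cutoff $\sigma$ has a gap of order $\sigma$ above its lowest $d$ eigenvalues. This replaces the small coupling assumption. We then remove the cutoff shell by shell, for complex parameters in a fixed ball.

The interaction $W$ with a new shell is not small relative to the resolvent $R$. However, $RWR$ is small. For molecules this follows from localization. For the electron it follows from a Cauchy estimate in the momentum. Degeneracy in Theorem A is handled by a matrix counterterm.

The shell iteration and the coherent dressing follow Pizzo [Pi]; see [BDH] for complex parameters at small coupling. The compactness argument is in the spirit of [Ge, GLL], and the infrared bound at $P=0$ follows the idea of [HS1].

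## 2. Three lemmas

Write $\mathcal H=\mathcal K\otimes\mathcal F$, with $\mathcal K$ the particle space. Let $\mathcal H_\sigma\subset\mathcal H$ be the subspace with no photons of energy below $\sigma$. We use the standard bound
$$\|a^\#(g)\psi\|^2\le\|\omega^{-1/2}g\|^2\,\|H_f^{1/2}\psi\|^2+\|g\|^2\|\psi\|^2, \tag{1}$$
applied pointwise in $x$ when $g$ depends on $x$.

Given a self-adjoint $Q\ge1$, put $\|\psi\|_\pm=\|Q^{\pm1/2}\psi\|$. A form $M$ is *$Q$-elliptic* if
$$\|M\|_{+\to-}\le C,\qquad \operatorname{Re}\langle\psi,M\psi\rangle\ge C^{-1}\|\psi\|_+^2-C\|\psi\|^2 .$$
We identify it with the associated closed operator.

Our scales are $\sigma_n=2^{-n}\sigma_0$. Constants $C$ may depend on the model and on the base point $s_0$. They do not depend on $n$, $\sigma_0$, or the running parameters. The small number $\sigma_0$ is chosen last.

### 2.1 Adding a shell

Let $\sigma=\sigma_n$. Then $\mathcal H_{\sigma/2}=\mathcal H_\sigma\otimes\mathcal F'$, where $\mathcal F'$ is the Fock space of the shell $\sigma/2\le\omega<\sigma$. Let $r$ and $p$ be the energy and momentum on $\mathcal F'$. They are multiplication operators with
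$$r\in\{0\}\cup[\sigma/2,\infty),\qquad |p|\le r,$$
and we work fiberwise over them. The fiber $r=0$ is $\mathcal H_\sigma$.

Fix $\gamma\in(0,1)$. Let the spectral parameter $\zeta$ satisfy $|\zeta|=\gamma\sigma/2$, or be real with $\zeta\ge\gamma\sigma/4$. Let $Q$ act on $\mathcal H_\sigma$; it may depend on the fiber. Put
$$t=r+|\zeta|,\qquad \|\psi\|_X^2=\langle\psi,\min(t,1)(Q+t)\psi\rangle ,$$
and let $X^*$ be the dual of the resulting space $X$. Then
$$\|t^{1/2}\psi\|\le\|\psi\|_X,\qquad \|\psi\|_+\le C\sigma^{-1/2}\|\psi\|_X,\qquad \|a^\#(g)\psi\|\le C\sigma^{1/2}\|t^{1/2}\psi\|. \tag{2}$$
The last bound follows from (1) whenever $g$ is supported in the shell and $|g|\le C\omega^{-1/2}$.

**Lemma 1.** *Let $M$ act fiberwise, with $M-r$ uniformly $Q$-elliptic. Suppose that $R=(M+\zeta)^{-1}$ has norm at most $C/t$ in each fiber. Then $\|R\|_{X^*\to X}\le C$. Suppose further that $\|W\|_{X\to X^*}\le C$ and $\|RWR\|_{X^*\to X}\le\eta$, with $\eta$ sufficiently small. Then $M+W+\zeta$ is invertible and*
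$$|\zeta|\,\|(M+W+\zeta)^{-1}-R\|\le C\eta .$$

*Proof.* We have $\operatorname{Re}(r+\zeta)\ge t-1$. By the Lax–Milgram theorem there is a constant $b$ such that $R_1=(M+\zeta+b)^{-1}$ satisfies $\|(Q+t)^{1/2}R_1(Q+t)^{1/2}\|\le C$. The identity $R=R_1+bR_1^2+b^2R_1RR_1$ gives the same bound for $R$, with $C(1+1/t)$ in place of $C$. This is the first claim.

Next, $\|(RW)^2\|_{X\to X}\le C\eta$. Hence $1+RW$ has the uniformly bounded inverse $(1-RW)(1-(RW)^2)^{-1}$, and
$$(M+W+\zeta)^{-1}-R=-(1+RW)^{-1}RWR .$$
Now use $|\zeta|\,\|\psi\|^2\le\|\psi\|_X^2$. ∎

### 2.2 Riesz projections

Fix $d$. A closed operator $M$ is *of type $(\rho,K)$* if $\|(M+\zeta)^{-1}\|\le K/|\zeta|$ for $0<|\zeta|\le\rho$, and
$$\Pi=\frac1{2\pi i}\oint_{|\zeta|=\rho}(M+\zeta)^{-1}d\zeta$$
has rank $d$. Then $\zeta(M+\zeta)^{-1}$ is holomorphic in the disc with value $\Pi$ at $0$, and $M\Pi=0$.

**Lemma 2.** *Let $M$ be of type $(\rho,K)$. Let $M'$ be closed, with $|\zeta|\,\|(M'+\zeta)^{-1}-(M+\zeta)^{-1}\|\le\eta<1$ for $|\zeta|=\rho$. Then its Riesz projection $\Pi'$ has rank $d$, and*
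$$\|\Pi'-\Pi\|\le\eta,\qquad \|M'\Pi'\|\le\rho\eta .$$
*If $M'\Pi'=0$, then $M'$ is of type $(\rho,K+\eta)$.*

*Proof.* Integrate the difference of the resolvents against $1$ and against $-\zeta$. Projections at distance less than one have equal rank. If $M'\Pi'=0$, then $\zeta(M'+\zeta)^{-1}$ is holomorphic in the disc, and the maximum principle applies. ∎

### 2.3 Compactness in Fock space

**Lemma 3.** *Let $\psi_j\in\mathcal K\otimes\mathcal F$ be unit vectors with $a(k)\psi_j=T_j(k)\xi_j+b_j(k)$. Assume that:*

- *$(\xi_j)$ is bounded in some Hilbert space, and $\int\|b_j(k)\|^2dk\to0$;*
- *$\|T_j(k)\xi_j\|\le f(k)$ for some $f\in L^2$;*
- *$T_j(k)\to T(k)$ in operator norm for almost every $k$, with $T$ Bochner measurable.*

*Then for each $\epsilon>0$ there is a finite rank projection $F$ on $\mathcal F$ with $\limsup_j\|(1-1\otimes F)\psi_j\|\le\epsilon$.*

*Proof.* The expectations of the number operator $\mathcal N$ are bounded. Choose a set of finite measure on which $\|T\|$ is bounded and outside which $f$ has $L^2$ norm less than $\epsilon$. On this set $(T_j-T)\xi_j\to0$ in $L^2$ by dominated convergence, and $T$ can be approximated in $L^2$ by simple functions.

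Thus, for large $j$, the function $a(\cdot)\psi_j$ is within $C\epsilon$ in $L^2$ of $\sum_lf_l(\cdot)T^{(l)}\xi_j$, with finitely many fixed scalar functions $f_l$. If $\pi$ projects onto their span, then $\langle\psi_j,d\Gamma(1-\pi)\psi_j\rangle\le C\epsilon^2$. Take $F=\Gamma(\pi)1_{\mathcal N\le n}$ with $n$ large, and use $1-F\le d\Gamma(1-\pi)+\mathcal N/n$. ∎

## 3. Proof of Theorem A

Fix $s_0\in\mathcal O$. Put $E_*=E(s_0)$ and $Q=1-\Delta+H_f$.

### 3.1 Normal form

We first apply a generalized Pauli–Fierz transformation, as in Sigal [Si]. Let
$$\ell_y(k)=\frac{G(k)\cdot y}{(1+\omega^2\,y\cdot y)^{1/2}},$$
and conjugate $H(s)$ by $\exp(ie\sum_j\Phi(\ell_{x_j}))$. This unitary commutes with $A$ and $B$, by the symmetry $k\to-k$. It replaces
$$-i\nabla_j\ \text{ by }\ -i\nabla_j-e\Phi(\nabla\ell_{x_j}),\qquad H_f\ \text{ by }\ H_f-e\Phi\Big(i\omega\sum_j\ell_{x_j}\Big)+e^2\Big\|\omega^{1/2}\sum_j\ell_{x_j}\Big\|^2 .$$
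The last term is bounded in $x$, and
$$|Ge^{-ik\cdot y}-\nabla\ell_y|+\omega|\ell_y|\le C|G|\min(1,\omega|y|).$$

Next we use Hunziker's deformation [Hu]. Let $Y^0_l$ be the nuclear positions at $s_0$. Choose real $f_l\in C_0^\infty(\mathbb R^3)$ with $f_l(Y^0_{l'})=\delta_{ll'}$, and put
$$y_s(x)=x+\sum_l(Y_l-Y_l^0)f_l(x).$$
Apply the unitary change of variables $x_j\mapsto y_s(x_j)$. Since
$$|y_s(x)-y_s(x')-(x-x')|\le C|s-s_0|\,|x-x'|,$$
the transformed Coulomb terms extend holomorphically in $s$. They are bounded by multiples of $|x_i-x_j|^{-1}$ and $|x_j-Y_l^0|^{-1}$.

Let $U(s)$ be the product of these two unitaries. By (1) it preserves the form domain $D(Q^{1/2})$. From now on $H(s)$ denotes the transformed Hamiltonian. For complex $s$ near $s_0$ it extends to the form
$$H(s)=\sum_{\mu=1}^{3N}\pi_\mu^2+\Phi(g_0)+V+H_f,\qquad \pi_\mu=D_\mu+\Phi(g_\mu).$$
Here:

- The $D_\mu$ are first order differential operators with bounded coefficients.
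- $V$ is infinitesimally form bounded by $-\Delta$.
- $\Phi(g)$ means $a^*(g(s))+a(g(\bar s))$, and $\pi_\mu^2$ is the form $\langle\pi_\mu(\bar s)\,\cdot,\pi_\mu(s)\,\cdot\rangle$.
- The $g_\mu$ are multiplication operators, matrix valued for $\mu=0$, with
$$|g_\mu(s;k,x)|\le C\,1_{\omega\le\Lambda}\,\omega^{-1/2}\min\big(1,\omega(1+|x|)\big). \tag{3}$$

All coefficients are holomorphic in $s$, and $H(s)^*=H(\bar s)$.

Define $H_\sigma(s)$ by replacing each $g_\mu$ with $1_{\omega\ge\sigma}g_\mu$. It is the sum of its restriction to $\mathcal H_\sigma$ and the free energy of the photons below $\sigma$. By (1),
$$\|H_\sigma(s)-H(s_0)\|_{+\to-}\le C(|s-s_0|+\sigma^{1/2}). \tag{4}$$
The form $H(s_0)$ is $Q$-elliptic for every $e$, because
$$\|D_\mu\psi\|^2\le2\|\pi_\mu\psi\|^2+C\langle\psi,(H_f+1)\psi\rangle .$$
By (4), the $H_\sigma(s)$ are uniformly $Q$-elliptic for small $|s-s_0|$ and $\sigma$. For real $s$, their spectral infima tend to $E_*$ as $(s,\sigma)\to(s_0,0)$.

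### 3.2 Localization

The IMS localization formula and $E_*<\Sigma(s_0)$ give $H(s_0)-E_*+C1_{|x|\le R_0}\ge c>0$ for some $R_0$. Taking a convex combination with the ellipticity bound, we obtain, with new constants,
$$H(s_0)-E_*+C1_{|x|\le R_0}\ge cQ. \tag{5}$$
By (4), this persists for real $s$ near $s_0$ with $E(s)$ in place of $E_*$. Hence $\mathcal O$ is open.

**Lemma 4.** *There are $L\ge1$ and $\epsilon>0$ such that the following holds with $\varrho=L+|x|$, for $|s-s_0|\le\epsilon$ and $0\le\sigma\le\epsilon$. If $w=\min(\varrho,l)$ with $l>0$, and $\operatorname{Re}z\ge-\epsilon$, then*
$$\|w\psi\|_+\le C\big(\|w(H_\sigma(s)-E_*+z)\psi\|_-+\|\psi\|\big), \tag{6}$$
*with $C$ independent of $l$ and $z$. If $s$ is real and $\psi$ has spectral support in $[E_*-\epsilon,E_*+\epsilon]$, then $\|\varrho\psi\|_+\le C\|\psi\|$.*

*Proof.* Since $|\nabla w|\le w/L$, we have $\|wH_\sigma w^{-1}-H_\sigma\|_{+\to-}\le C/L$. For large $L$ and small $\epsilon$, (4) and (5) give
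$$\operatorname{Re}\langle w\psi,w(H_\sigma(s)-E_*+z)\psi\rangle\ge\tfrac c2\|w\psi\|_+^2-C(L+R_0)^2\|\psi\|^2 .$$
This implies (6).

Let $b<\infty$ be the supremum of $\|w\psi\|_+$ over unit vectors of the spectral subspace. The operator $H_\sigma(s)-E_*$ preserves this subspace and has norm at most $\epsilon$ on it. So (6) gives $b\le C(\epsilon b+1)$. Decrease $\epsilon$ so that $C\epsilon\le1/2$, and let $l\to\infty$. ∎

### 3.3 A gap at arbitrary coupling

Let $\mathsf P(s)$ be the ground state projection of $H(s)$, and let $E_\sigma=\inf\operatorname{spec}H_\sigma(s_0)$.

**Lemma 5.**

(a) *We have $1\le d:=d(s_0)<\infty$, and $d(s)\le d$ for real $s$ near $s_0$. If $s\to s_0$ with $d(s)=d$, then $\|\mathsf P(s)-\mathsf P(s_0)\|\to0$.*

(b) *For small $\sigma>0$, the spectral projection of $H_\sigma(s_0)|_{\mathcal H_\sigma}$ for $[E_\sigma,E_\sigma+\sigma/2]$ has rank $d$. It tends to $\mathsf P(s_0)$ in norm as $\sigma\to0$, and the $d$ eigenvalues are $E_*+O(\sigma^{3/2})$.*

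*Proof.* Consider operators $H_j=H_{\sigma_j}(s_j)$ and unit vectors $\psi_j$ of one of two kinds. (In this proof $\sigma_j$ is an arbitrary sequence.)

- (i) $\sigma_j=0$, the real points $s_j$ tend to $s_0$, and $\psi_j$ is a ground state of $H_j$, with eigenvalue $\lambda_j$.
- (ii) $s_j=s_0$, $\sigma_j\downarrow0$, and $\psi_j\in\mathcal H_{\sigma_j}$ has spectral support in a subinterval of $[E_{\sigma_j},E_{\sigma_j}+\sigma_j/2]$ of length at most $\sigma_j^2$. Here $\lambda_j$ is a point of that subinterval.

We claim that $(\psi_j)$ is precompact and that its limit points are ground states of $H(s_0)$.

For $\omega<\sigma_j$ we have $a(k)\psi_j=0$. For $\omega\ge\sigma_j$ the pull-through formula reads
$$(H_j-\lambda_j+\omega)a(k)\psi_j=a(k)(H_j-\lambda_j)\psi_j-I_j(k)\psi_j,$$
where $I_j(k)=g_0(k)+\sum_{\mu\ge1}(g_\mu(k)\pi_\mu+\pi_\mu g_\mu(k))$. It is obtained by differentiating the conjugation of $H_j$ by $e^{i\tau\Phi(f)}$ at $\tau=0$, for $f$ compactly supported away from $0$. This conjugation is a polynomial in $\tau$ whose coefficients are bounded forms, so only the form domain is needed.

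We have $H_j-\lambda_j+\omega\ge\omega/2$. The first term on the right contributes a remainder $b_j(k)$ to $a(k)\psi_j$. It vanishes in case (i), and in case (ii)
$$\int\|b_j(k)\|^2dk\le4\sigma_j^{-3}\|H_f^{1/2}(H_j-\lambda_j)\psi_j\|^2\le C\sigma_j .$$
The second term contributes $T_j(k)\xi_j$, where
$$\xi_j=\varrho\psi_j,\qquad T_j(k)=-1_{\omega\ge\sigma_j}(H_j-\lambda_j+\omega)^{-1}I_j(k)\varrho^{-1}.$$
Lemma 4 bounds $\|\xi_j\|_+$. By (3), $T_j(k)$ maps the form domain to $\mathcal H$ with norm at most $C\omega^{-1/2}1_{\omega\le\Lambda}$, which is square integrable. For each $k\ne0$ it converges in norm. The limit is $G(k)$ contracted with a norm continuous function of $k\ne0$, so it is Bochner measurable.

Thus Lemma 3 applies. For $F$ of finite rank, $(1\otimes F)\psi_j$ is precompact by Rellich's theorem and the bound on $\|\varrho\psi_j\|_+$. Hence $(\psi_j)$ is precompact. By (4), its limit points solve $H(s_0)\psi=E_*\psi$. The claim is proved.

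Sequences of kind (ii) exist, so $d\ge1$. Kind (i) with $s_j=s_0$ gives $d<\infty$. Orthonormal families have orthonormal limits, which gives the rest of (a).

If the rank in (b) exceeded $d$ along a sequence $\sigma_j\to0$, subdividing the spectral interval would give $d+1$ orthonormal sequences of kind (ii). This is impossible, so the rank is at most $d$.

For the reverse inequality, (1) and (3) give
$$|\langle\psi,(H(s_0)-H_\sigma(s_0))\psi\rangle|\le C\sigma^{3/2}\|\varrho\psi\|_+^2 .$$
Apply Lemma 4 to low energy states of both operators. We get $|E_\sigma-E_*|\le C\sigma^{3/2}$, and the form $H_\sigma(s_0)-E_\sigma$ is at most $C\sigma^{3/2}$ on $\operatorname{Ran}\mathsf P(s_0)$. The projection onto $\mathcal H_\sigma$ commutes with the nonnegative operator $H_\sigma(s_0)-E_\sigma$ and tends strongly to $1$. Projecting $\operatorname{Ran}\mathsf P(s_0)$ and using the min-max principle, we obtain $d$ eigenvalues $E_*+O(\sigma^{3/2})$. The claim, applied to their eigenvectors, gives the convergence of the projections. ∎

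### 3.4 Removing the cutoff

Let $D=\{|s-s_0|<\sigma_0^2\}$. Let $J:\mathbb C^d\to\mathcal H_{\sigma_0}$ be an isometry onto the spectral subspace of Lemma 5(b). By Lemma 4, $\|\varrho J\|\le C$. For a $d\times d$ matrix $c$ define
$$\mathbf B(c)=J\Big(c-\frac{\operatorname{tr}c}{d}\Big)J^*\otimes1+\frac{\operatorname{tr}c}d ,$$
where the factor $1$ acts on the photons below $\sigma_0$. Then $\|\mathbf B(c)\|\le3\|c\|$, $J^*\mathbf B(c)J=c$ and $\mathbf B(\mathbf 1)=1$. Outside this definition, projections on $\mathcal H_\sigma$ are extended by zero to $\mathcal H$.

We construct holomorphic matrices $\mathsf E_n(s)$ on $D$, Hermitian for real $s$, and operators $M_n$ on $\mathcal H_{\sigma_n}$:
$$\mathsf E_0=J^*H_{\sigma_0}(s_0)J,\qquad M_0=H_{\sigma_0}(s_0)-\mathbf B(\mathsf E_0),\qquad M_n=H_{\sigma_n}(s)-\mathbf B(\mathsf E_n(s))\quad(n\ge1).$$
The induction hypothesis is:

**(I$_n$)** $M_n$ is of type $(\sigma_n/8,K_n)$, and $\|(M_n+z)^{-1}\|\le K_n/z$ for all $z>0$. Moreover $K_n\le2$, $\|\mathsf E_n-E_*\|\le\sigma_0$, and the Riesz projection satisfies $\|\Pi_n-JJ^*\|\le1/100$.

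By Lemma 5, $M_0\ge0$ has kernel $\operatorname{Ran}J$ and a gap of at least $\sigma_0/3$, and $\|\mathsf E_0-E_*\|\le C\sigma_0^{3/2}$. So (I$_0$) holds with $K_0=1$. We show that (I$_n$) gives the two resolvent bounds at level $n+1$, with
$$K_{n+1}\le K_n+C\sigma_n^{1/2},\qquad\|\Pi_{n+1}-\Pi_n\|\le C\sigma_n^{1/2},\qquad\|\mathsf E_{n+1}-\mathsf E_n\|\le C\sigma_n^{3/2}. \tag{7}$$
For small $\sigma_0$, summing (7) closes the induction.

**The resolvent estimate.** Use Section 2.1 with $\sigma=\sigma_n$, $\gamma=1/8$ and $M=M_n+r$. Put $\rho=\sigma/16$. In a fiber with $r\ge\sigma/2$, a Neumann series gives $\|(M+\zeta)^{-1}\|\le3/r$ for $|\zeta|\le\rho$. Thus $M$ is of type $(\rho,K_n)$, with projection $\Pi_n$. Moreover $R=(M+\zeta)^{-1}$ satisfies the first hypothesis of Lemma 1 for $|\zeta|=\rho$ and for $\zeta\ge\rho$.

Let $\Psi_\mu$ be the part of $\Phi(g_\mu)$ in the shell, and let $\pi_\mu$ have cutoff $\sigma$. The new interaction is
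$$W=\sum_{\mu\ge1}(\pi_\mu\Psi_\mu+\Psi_\mu\pi_\mu+\Psi_\mu^2)+\Psi_0 .$$
Put $w=\min(\sigma\varrho,1)$. By (2) and (3), $\|w^{-1}\Psi_\mu\psi\|\le C\sigma^{1/2}\|\psi\|_X$, and the same holds for $\Psi_\mu^*$. Also $\|w\pi_\mu\psi\|\le C\|w\psi\|_+$. Therefore
$$|\langle\varphi,W\psi\rangle|\le C\sigma^{1/2}\big(\|w\varphi\|_+\|\psi\|_X+\|\varphi\|_X\|w\psi\|_+\big)+C\sigma\|\varphi\|_X\|\psi\|_X . \tag{8}$$
By (2), this gives $\|W\|_{X\to X^*}\le C$. We claim that
$$\|wRf\|_++\|wR^*f\|_+\le C\|f\|_{X^*}. \tag{9}$$
In fibers with $t\ge1$ this follows from Lemma 1. For $t\le1$, multiply (6), with $l=1/\sigma$, by $\sigma$. Absorb the scalar part of $\mathbf B(\mathsf E_n-E_*)$ into $z$. Its other part contributes at most $C\sigma\|Rf\|$, because $\|wJ\|\le C\sigma$. Hence
$$\|wRf\|_+\le C(\|wf\|_-+\sigma\|Rf\|)\le C\|f\|_{X^*}.$$
The adjoint has the same form, so (9) holds. Now (8) and (9) give
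$$\|RWR\|_{X^*\to X}\le C\sigma^{1/2}.$$
When $n=0$, we take $W$ at $s_0$ and add $H_{\sigma_1}(s)-H_{\sigma_1}(s_0)$ to it. This term has norm at most $C\sigma_0$ from $X$ to $X^*$, so both bounds on $W$ remain true.

By Lemma 1, the resolvents of $M+W$ and $M$ differ by at most $\eta/|\zeta|$, where $\eta=C\sigma^{1/2}$. For $\|c\|\le2\rho\eta$, put $M_c=M+W+\mathbf B(c)$ and $R_c=(M_c+\zeta)^{-1}$. A Neumann series gives
$$|\zeta|\,\|R_c-R\|\le C\eta\qquad\text{for }|\zeta|=\rho\text{ and for }\zeta\ge\rho. \tag{10}$$

**The counterterm.** Let $\Pi_c$ be the Riesz projection of $M_c$, and define
$$F(c)=J^*M_c\Pi_cJ=-\frac1{2\pi i}\oint_{|\zeta|=\rho}\zeta\,J^*R_cJ\,d\zeta .$$
Lemma 2 gives $\|F(0)\|\le\rho\eta$. By (10),
$$F'(c)\dot c=\frac1{2\pi i}\oint\zeta\,J^*R_c\mathbf B(\dot c)R_cJ\,d\zeta=J^*\Pi_n\mathbf B(\dot c)\Pi_nJ+O(\eta\|\dot c\|).$$
Since $\|\Pi_n-JJ^*\|\le1/100$, we get $\|F'(c)-\mathrm{id}\|\le1/2$. So $c\mapsto c-F(c)$ is a contraction of the ball $\|c\|\le2\rho\eta$. Its fixed point $c(s)$ is the uniform limit of the iterates of $0$. It is therefore holomorphic in $s$, and Hermitian for real $s$.

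Both $\Pi_cJ:\mathbb C^d\to\operatorname{Ran}\Pi_c$ and $J^*:\operatorname{Ran}\Pi_c\to\mathbb C^d$ are bijective, since $J^*\Pi_cJ$ is close to $\mathbf 1$. Thus $F(c)=0$ implies $M_c\Pi_c=0$. Put $\mathsf E_{n+1}=\mathsf E_n-c(s)$, so that $M_{n+1}=M_{c(s)}$. Lemma 2 and (10) give the two resolvent bounds and (7). The induction is complete.

### 3.5 Conclusion

By (7), $\mathsf E_n\to\mathsf E$ and $\Pi_n\to\Pi$ uniformly on $D$. The limits are holomorphic, and $\Pi$ is a projection of rank $d$.

For real $s$, $M_n$ is self-adjoint, and (I$_n$) shows that $M_n\ge0$. Adding the free energy of the photons below $\sigma_n$ preserves positivity and the identity $M_n\Pi_n=0$. Since $H_{\sigma_n}(s)\to H(s)$ in form norm, we obtain
$$H(s)-\mathbf B(\mathsf E(s))\ge0,\qquad\big(H(s)-\mathbf B(\mathsf E(s))\big)\Pi(s)=0. \tag{11}$$

If $\mathsf E(s)$ is scalar, (11) says that this scalar is $E(s)$ and that $\operatorname{Ran}\Pi(s)$ consists of ground states. Since $d(s)\le d$, it follows that $d(s)=d$ and $\Pi(s)=\mathsf P(s)$.

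Conversely, suppose that $d(s)=d$. For small $\sigma_0$, Lemma 5 gives $\|\mathsf P(s)-JJ^*\|\le1/100$. Put $c=E(s)\mathbf 1-\mathsf E(s)$. By (11), $\mathsf P(s)\mathbf B(c)\Pi(s)=0$. Hence
$$\|c\|=\|JJ^*\mathbf B(c)JJ^*-\mathsf P(s)\mathbf B(c)\Pi(s)\|\le\tfrac1{10}\|c\| ,$$
so $c=0$. Theorem A is proved. ∎

## 4. Proof of Theorem C

Now $s=(e,m,P)$. After rescaling the photon momenta, which only changes $\kappa$, we may take the base point to be $s_0=(e_0,1,P_0)$.

Let $\widetilde H_\sigma(s)$ be the Hamiltonian with $\kappa$ replaced by $1_{\omega\ge\sigma}\kappa$, and let $H_\sigma(s)$ be its restriction to $\mathcal H_\sigma$. Write $H_\sigma(P)=H_\sigma(e_0,1,P)$, and let $E_\sigma(P)$ be its spectral infimum. As in Section 3.1, $H_\sigma(P_0-p)$ is elliptic with respect to
$$Q_p=1+(P_f+p)^2+H_f,$$
uniformly in $\sigma$ and $p\in\mathbb R^3$.

### 4.1 A criterion

**Proposition 6.** *Suppose that there are $\theta_0<1$ and $c_0>0$ such that the following hold for arbitrarily small $\sigma>0$.*

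(H1) *For some $v\in\mathbb R^3$ with $|v|\le\theta_0$, we have $E_\sigma(P_0+q)\ge E_\sigma(P_0)+v\cdot q$ for all $q\in\mathbb R^3$.*

(H2) *$E_\sigma(P_0)$ is an eigenvalue of multiplicity $d$, at distance at least $c_0\sigma$ from the rest of the spectrum.*

*Then $E$ is real analytic near $s_0$.*

We first record a consequence of (H1). Let $A_\sigma$ be the cutoff field at the origin, and put
$$h_p=H_\sigma(P_0-p)-E_\sigma(P_0)+v\cdot p\ge0,\qquad u_p=P_0-p-P_f+e_0A_\sigma-v .$$
Then $h_p+q\cdot u_p+q^2/2=h_{p-q}\ge0$. Choose $q=\pm t^{1/2}\hat n$ with a unit vector $\hat n$. This gives
$$\|(h_p+t)^{-1/2}\,\hat n\cdot u_p\,(h_p+t)^{-1/2}\|\le t^{-1/2}\qquad(t>0). \tag{12}$$

*Proof of Theorem C from Proposition 6.* Let $e_0=0$ and $|P_0|<1$. Then
$$H_\sigma(P_0+q)\ge\tfrac12P_0^2+P_0\cdot q+(1-|P_0|)H_f,$$
with equality on the vacuum when $q=0$. This gives (H1) and (H2) in case (1).

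Now let $d=1$, $P_0=0$, and let $e_0$ be arbitrary. We use the following results of Hiroshima [Hi, Theorem 3.5, Corollaries 3.6 and 3.8]. They hold at every coupling, and in particular for each of our cutoffs $\sigma\ge0$.

- The operator $e^{i\pi\mathcal N/2}e^{-t\widetilde H_\sigma(0)}e^{-i\pi\mathcal N/2}$ is positivity improving in the Schrödinger representation.
- The ground state of $\widetilde H_\sigma(0)$ is unique if it exists.
- $\inf\operatorname{spec}\widetilde H_\sigma(P)\ge\inf\operatorname{spec}\widetilde H_\sigma(0)$ for all $P$.

In the Schrödinger representation the vacuum is the constant function $1$. By positivity, the semigroup expectation in any bounded function is at most a constant times the vacuum expectation. Bounded functions are dense, so the spectral measure of the vacuum reaches $\inf\operatorname{spec}\widetilde H_\sigma(0)$. The vacuum lies in $\mathcal H_\sigma$, so this infimum equals $E_\sigma(0)$. Hence (H1) holds with $v=0$.

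For (H2), let $\sigma=\sigma_j\to0$, and take $\psi_j,\lambda_j$ of kind (ii) in the proof of Lemma 5, for $H_\sigma(0)$. Since $k\cdot G(k)=0$, the pull-through formula for $\omega\ge\sigma$ is
$$(H_\sigma(-k)-\lambda_j+\omega)a(k)\psi_j=a(k)(H_\sigma(0)-\lambda_j)\psi_j-e_0G(k)\cdot u_k\psi_j .$$
The operator on the left is at least $(h_k+\omega)/2$. As before, the first term on the right gives a remainder that tends to zero in $L^2$.

Since $h_k+h_{-k}=2h_0+k^2$ and $h_{-k}\ge0$, we have $\langle\psi_j,(h_k+\omega)\psi_j\rangle\le C\omega$ for $\sigma\le\omega\le\Lambda$. By (12),
$$\|(H_\sigma(-k)-\lambda_j+\omega)^{-1}G(k)\cdot u_k\psi_j\|\le C|G(k)|\,\omega^{-1/2},$$
which is square integrable. For fixed $k\ne0$, the operator acting on $\psi_j$ here converges in norm from the form domain to $\mathcal F$. Its limit is again $G(k)$ contracted with a norm continuous function.

Lemma 3, with $\xi_j=\psi_j$, shows that $(\psi_j)$ is precompact. Its limit points are ground states of $H(s_0)$. By uniqueness there cannot be two mutually orthogonal such sequences. So the spectral projection for $[E_\sigma(0),E_\sigma(0)+\sigma/2]$ has rank one for small $\sigma$. This is (H2). ∎

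The rest of the paper proves Proposition 6. Fix
$$\theta=\frac{1+\theta_0}2,\qquad L=1+\frac2{1-\theta},\qquad\gamma=\min\Big(\frac{c_0}2,\frac1{2L}\Big).$$
Choose a small $\sigma_0$ satisfying (H1) and (H2). Put $D=\{s\in\mathbb C^5:|s-s_0|<\sigma_0^2\}$ and $\delta_n=\sigma_n^{2/3}$.

### 4.2 Dressed Hamiltonians

We define forms on $\mathcal H_{\sigma_n}$, holomorphic in $s\in D$ and in an auxiliary momentum $q\in\mathbb C^3$:
$$K_n(q)=\frac1{2m}(q+V_n)^2+U_n .$$
Dot products are bilinear, and $s$ is suppressed. We start with $V_0=P-P_f+eA_{\sigma_0}$ and $K_0(q)=H_{\sigma_0}(e,m,P+q)$.

Suppose that a holomorphic vector $v_n(s)$ is given, real for real $s$, with $|v_n|\le\theta$. With all integrals taken over the shell $\sigma_{n+1}\le\omega<\sigma_n$, put
$$f=-\frac{e\,v_n\cdot G}{\omega-v_n\cdot k},\qquad\lambda_n=-\int(\omega-v_n\cdot k)f^2,$$
$$\Psi=\int(eG-kf)(a^*+a)+\int(2eGf-kf^2).$$
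Let $A'$ and $B'$ be the shell parts of $A(0)$ and $B(0)$, and define
$$V_{n+1}=V_n-p+\Psi,\qquad U_{n+1}=U_n+r-v_n\cdot\Psi+\lambda_n+\frac{\nu e}{2m}S\cdot B'. \tag{13}$$
For real $s$, the Weyl transformation $a\mapsto a+f$ sends $-p+eA'$ to $-p+\Psi$, sends $r$ to $r-v_n\cdot\Psi+\lambda_n$, and fixes $B'$. Hence
$$K_n(q)\text{ is unitarily equivalent to }H_{\sigma_n}(e,m,P+q)\text{ for real }s,q. \tag{14}$$
For complex parameters we use only the formulas (13).

We have $|eG-kf|\le C\omega^{-1/2}$. Both $\lambda_n$ and the constant term of $\Psi$ are $O(\sigma_n)$. Summing over the shells and using (1), we find that for $|q|\le\delta_0$ and $p_0\in\mathbb R^3$, the form $K_n(q-p_0)-H_{\sigma_n}(P_0-p_0)$ has norm $O(\sigma_0^{1/2})$ relative to $Q_{p_0}$. So $K_n(q-p_0)$ is uniformly $Q_{p_0}$-elliptic.

### 4.3 The induction hypothesis

**(J$_n$)** There are $\epsilon_n\le\theta-\theta_0$ and a holomorphic function $E_n(q)=E_n(s,q)$ on $D\times\{|q|<\delta_n\}$, real at real points, such that:

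- (a) $K_n(q)-E_n(q)$ is of type $(\gamma\sigma_n,1+\epsilon_n)$.
- (b) $\zeta\,\|(K_n(q-p_0)-E_n(q)+\zeta)^{-1}\|\le L-1+\epsilon_n$ for all $p_0\in\mathbb R^3$ and all $\zeta>0$ with $\zeta\ge|p_0|$.
- (c) $|\nabla_qE_n|\le\theta_0+\epsilon_n$ and $\|\nabla_q^2E_n\|\le\sigma_n^{-1/3}$.

Given (J$_n$), we take $v_n=\nabla_qE_n(0)$ in (13). The next lemma reduces (J$_n$) to estimates that involve only an approximate eigenvalue.

**Lemma 7.** *There is a constant $C_1$ with the following property. Let $\epsilon,\eta\ge0$ satisfy $\epsilon+C_1\eta\le\theta-\theta_0$. Let $\hat E$ be holomorphic on $D\times\{|q|<\frac54\delta_n\}$ and real at real points. Suppose that on this set:*

- (a′) *For some $M$ of type $(\gamma\sigma_n,1+\epsilon)$, we have $|\zeta|\,\|(K_n(q)-\hat E(q)+\zeta)^{-1}-(M+\zeta)^{-1}\|\le\eta$ on $|\zeta|=\gamma\sigma_n$.*
- (b′) *$\zeta\,\|(K_n(q-p_0)-\hat E(q)+\zeta)^{-1}\|\le L-1+\epsilon+\eta$ for $\zeta\ge\max(|p_0|,\gamma\sigma_n/2)$.*
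- (c′) *$|\nabla_q\hat E|\le\theta_0+\epsilon$ and $\|\nabla_q^2\hat E\|\le(2\sigma_n)^{-1/3}$.*

*Then (J$_n$) holds with $\epsilon_n=\epsilon+C_1\eta$, and $|E_n-\hat E|\le\sigma_n\eta$.*

*Proof.* Lemma 2 gives a holomorphic Riesz projection $\Pi$ of rank $d$. Put $E_n=d^{-1}\operatorname{tr}(K_n\Pi)$. We claim that $(K_n-E_n)\Pi=0$. This is clear for $d=1$.

For $d=2$ and real parameters, $H_{\sigma_n}$ commutes with the product of the second Pauli matrix and complex conjugation in $k$-space. Indeed, this antiunitary fixes $A(0)$, $P_f$ and $H_f$, and reverses both $S$ and $B(0)$. Its square is $-1$, so every eigenvalue has even multiplicity. By (14) the claim holds at real points, and hence everywhere by analyticity.

Lemma 2 now gives $|E_n-\hat E|\le\gamma\sigma_n\eta$. By a Neumann series, we may replace $\hat E$ by $E_n$ in (a′) and (b′), at the cost of replacing $\eta$ by $C\eta$. Lemma 2 then gives (a) for $|q|<\frac54\delta_n$.

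On $|q|<\frac98\delta_n$, Cauchy's estimates bound the gradient of $E_n-\hat E$ by $C\eta\sigma_n^{1/3}$ and its Hessian by $C\eta\sigma_n^{-1/3}$. This gives (c) on that ball, if $C_1$ is large.

It remains to prove (b) for $|p_0|\le\zeta<\gamma\sigma_n/2$. In this case $|q-p_0|<\frac98\delta_n$. Put $\zeta'=\zeta+E_n(q-p_0)-E_n(q)$. By (c),
$$(1-\theta)\zeta\le|\zeta'|\le2\zeta\le\gamma\sigma_n .$$
Apply (a) at $q-p_0$ with spectral parameter $\zeta'$. The resulting bound is $2/((1-\theta)\zeta)=(L-1)/\zeta$. ∎

### 4.4 The first scale

Let $\sigma=\sigma_0$ and $\hat E(q)=E_\sigma(P_0)+v\cdot q$, with $v$ from (H1). Then
$$K_0(q-p_0)-\hat E(q)=h_{p_0}-v\cdot p_0+W,\qquad W=q\cdot u_{p_0}+\tfrac12q^2+W',$$
where $W'$ accounts for $s\ne s_0$. Its norm relative to $Q_{p_0}$ is $O(\sigma^2)$.

In case (a′), take $p_0=0$ and $t=|\zeta|$. In case (b′), take $t=\zeta-v\cdot p_0\ge(1-\theta_0)\zeta$. In both cases $t\ge\sigma/C$ and $Q_{p_0}\le C\sigma^{-1}(h_{p_0}+t)$. By (12),
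$$\|(h_{p_0}+t)^{-1/2}W(h_{p_0}+t)^{-1/2}\|\le C(\delta_0\sigma^{-1/2}+\delta_0^2\sigma^{-1}+\sigma)\le C\sigma^{1/6}.$$
By (H2), $M=h_0$ is of type $(\gamma\sigma,1)$. A Neumann series gives (a′) and (b′) with $\epsilon=0$ and $\eta=C\sigma^{1/6}$, and (c′) is clear. So (J$_0$) holds with $\epsilon_0=C\sigma_0^{1/6}$.

### 4.5 The induction step

Assume (J$_n$). Write $\sigma=\sigma_n$ and $\delta=\delta_n$, and let $|q|<\frac54\delta_{n+1}$, so that $|q|<0.8\,\delta$. Put $\hat E=E_n+\lambda_n$. Then (c′) holds at level $n+1$ with $\epsilon=\epsilon_n$.

Let $(p_0,\zeta)$ be as in (a′) or (b′) at level $n+1$, with $p_0=0$ in case (a′). Use Section 2.1 with
$$\tilde p=p_0+p,\qquad Q=Q_{\tilde p},\qquad M=K_n(q-\tilde p)-E_n(q)+r,\qquad R=(M+\zeta)^{-1}.$$
Note that $|\tilde p|\le t$.

In case (b′), hypothesis (b) bounds $R$ by $(L-1+\epsilon_n)/t$ in each fiber. For $p_0=0$, $0<|\zeta|\le\gamma\sigma_{n+1}$ and $r\ge\sigma_{n+1}$, hypothesis (b) and a Neumann series bound $R$ by $2L/r\le1/|\zeta|$. Together with (a), this shows that $M$ is of type $(\gamma\sigma_{n+1},1+\epsilon_n)$ when $p_0=0$. In both cases the first hypothesis of Lemma 1 holds.

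By (13), $K_{n+1}(q-p_0)-\hat E(q)=M+W$, where
$$W=\tfrac12(u\cdot\Psi+\Psi\cdot u)+\frac{\Psi^2+\nu eS\cdot B'}{2m},\qquad u=\frac{V_n+q-\tilde p}m-v_n .$$
We have $\|\Psi\psi\|\le C\sigma^{1/2}\|t^{1/2}\psi\|$ and $\|u\psi\|\le C\|\psi\|_+$, and likewise for the adjoints. By (2), $\|W\|_{X\to X^*}\le C$, and the second term of $W$ has norm $O(\sigma)$. We now prove the key estimate
$$\|RWR\|_{X^*\to X}\le C\sigma^{1/18}. \tag{15}$$

**High shell energies.** Put $\tau=\sigma^{8/9}$ and $\chi=1_{t\le\tau}$. The operator $u$ acts fiberwise, and $\Psi$ changes $t$ by at most $\sigma$. So only fibers of $\varphi$ with $t\ge\tau/2$ contribute to
$$\langle u^*\varphi,\Psi\psi\rangle-\langle u^*\chi\varphi,\Psi\chi\psi\rangle .$$
In these fibers $\|\varphi\|_+\le C\tau^{-1/2}\|\varphi\|_X$. The difference is therefore at most $C(\sigma/\tau)^{1/2}\|\varphi\|_X\|\psi\|_X$. The same argument applies to $\Psi\cdot u$.

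Next introduce the operator on $\mathcal H_\sigma$
$$u^0=\nabla_q\big(K_n(q)-E_n(q)\big)=\frac{V_n+q}m-\nabla_qE_n(q).$$
By (c), on $\operatorname{Ran}\chi$ we have $\|u-u^0\|\le2\tau+\delta\sigma^{-1/3}\le C\sigma^{1/3}$. The operators $u^0$ and $\Psi$ act on different tensor factors, and $(\sigma/\tau)^{1/2}=\sigma^{1/18}$. Using (2), we conclude that
$$\|W-u^0\cdot\chi\Psi\chi\|_{X\to X^*}\le C\sigma^{1/18}. \tag{16}$$

**Low shell energies.** On $\operatorname{Ran}\chi$ we have $|\tilde p|\le1$, so we may define $\|\cdot\|_\pm$ with $Q_0$. Let
$$R_*(q)=(K_n(q)-E_n(q)+\tau)^{-1}.$$
By (b) and the first part of the proof of Lemma 1, $\|R_*(q)\|_{-\to+}\le C/\tau$ on the whole ball $|q|<\delta$. Since $\nabla_qR_*=-R_*u^0R_*$, Cauchy's estimate gives, for $|q|<0.8\,\delta$,
$$\|R_*u^0R_*\|_{-\to+}\le\frac C{\tau\delta}. \tag{17}$$

To compare $R$ with $R_*$, put
$$T=M+\zeta-R_*^{-1}=-\frac{\tilde p\cdot(V_n+q)}m+\frac{\tilde p^{\,2}}{2m}+r+\zeta-\tau .$$
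On $\operatorname{Ran}\chi$ we have $\|T\|_{+\to-}\le C\tau$ and $\|R\|_{-\to+}\le C/\sigma$. The identities $R=(1-RT)R_*=R_*(1-TR)$ give
$$R\,(u^0\cdot\chi\Psi\chi)\,R=(1-RT)\,\big[(R_*u^0R_*)\cdot\chi\Psi\chi\big]\,(1-TR).$$
On $\operatorname{Ran}\chi$, the outer factors have norm at most $C\tau/\sigma$, in $\|\cdot\|_+$ and $\|\cdot\|_-$ respectively. Also $\|\chi\Psi\chi\|\le C(\sigma\tau)^{1/2}$ and $\|\chi\psi\|_X^2\le C\tau\|\chi\psi\|_+^2$. By (17), the norm of this operator from $X^*$ to $X$ is at most
$$C\,\tau\Big(\frac\tau\sigma\Big)^2\frac{(\sigma\tau)^{1/2}}{\tau\delta}=C\,\tau^{5/2}\sigma^{-3/2}\delta^{-1}=C\sigma^{1/18}.$$
Together with (16), this proves (15).

Lemma 1 now gives (a′) and (b′) at level $n+1$, with $\epsilon=\epsilon_n$ and $\eta=C\sigma_n^{1/18}$. Lemma 7 gives (J$_{n+1}$), with
$$\epsilon_{n+1}=\epsilon_n+C\sigma_n^{1/18},\qquad|E_{n+1}-E_n|\le C\sigma_n .$$
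The constants depend on the induction hypothesis only through the bound $\epsilon_n\le\theta-\theta_0$. For small $\sigma_0$ this bound holds for all $n$, so the induction continues indefinitely.

### 4.6 Conclusion

The functions $E_n(s,0)$ converge uniformly on $D$, so their limit is holomorphic. Let $s$ be real. By (a) and (14), $E_n(s,0)$ is an eigenvalue of $H_{\sigma_n}(s)$. By (b) and self-adjointness,
$$H_{\sigma_n}(e,m,P-p_0)+|p_0|\ge E_n(s,0)\qquad\text{for all }p_0\in\mathbb R^3 .$$
Decompose $\widetilde H_{\sigma_n}(s)$ over the momentum and energy of the photons below $\sigma_n$. The last inequality then shows that $E_n(s,0)=\inf\operatorname{spec}\widetilde H_{\sigma_n}(s)$. By (1), $\widetilde H_{\sigma_n}(s)\to H(s)$ in form norm, so the limit is $E(s)$. This proves Proposition 6, and with it Theorem C. ∎
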